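\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Characterization of finite groups by sets of lengths]{On the characterization of finite groups by sets of lengths of product-one sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Characterization Problem asks whether a finite group $G$ is determined by the system $\mathcal L(G)$ of sets of lengths of its product-one sequences. We prove that, for every $k$, all but finitely many groups with a central cyclic subgroup of index at most $k$ are determined by $\mathcal L(G)$ among all finite groups. The result covers $H\times C_n$ for an arbitrary finite group $H$ and all large $n$, and it covers almost all groups in every isoclinism class.
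\end{abstract}

\maketitle

\section{Introduction}\label{1}

A sequence over a finite group $G$ is a finite multiset of elements of $G$. It is a product-one sequence when some arrangement of its terms multiplies to $1_G$. These sequences form a finitely generated monoid $\mathcal B(G)$, and the largest length of an atom of $\mathcal B(G)$ is the large Davenport constant $\mathsf D(G)$. The set of lengths $\mathsf L(A)$ of $A\in\mathcal B(G)$ consists of all $\ell$ such that $A$ is a product of $\ell$ atoms, and $\mathcal L(G)$ is the system of all these sets.

For abelian $G$, the system $\mathcal L(G)$ is shared by all Krull monoids with class group $G$ and prime divisors in all classes, rings of algebraic integers among them. It is conjectured to determine $G$ among finite abelian groups once $\mathsf D(G)\ge4$. This was proved for groups of rank two by Geroldinger and Schmid \cite{GS}, and recently for all groups $C_n^r$ by Zhong \cite{Zh}, whose paper also reviews the earlier work.

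Much less is known when commutativity is dropped (see \cite{OY} for a recent account). Geroldinger and Oh \cite{GO} showed that the monoid $\mathcal B(G)$ determines $G$. Using only $\mathcal L(G)$, Oh \cite{Oh} separated the dihedral groups $D_{2n}$ with $n$ odd, and some small groups, from all abelian groups. Geroldinger, Grynkiewicz, Oh, and Zhong \cite{GGOZ} separated these $D_{2n}$ from the other dihedral groups and from the nilpotent groups, except for the non-abelian $2$-groups. The exception points to a general difficulty: sets of involutions can imitate the long sets of lengths produced by an element of large order, and groups generated by involutions are very diverse. To our knowledge, no infinite family of groups, not even one of cyclic groups, has been characterized among all finite groups.

Let $\mathcal Z_k$ be the class of finite groups having a central cyclic subgroup of index at most $k$. Our main result (Theorem \ref{6.1}) is the following.
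\begin{quote}
\emph{If $G\in\mathcal Z_k$ is large enough in terms of $k$, and $G^*$ is any finite group with $\mathcal L(G^*)=\mathcal L(G)$, then $G^*\cong G$.}
\end{quote}
Thus every finite group becomes characterizable after multiplication with a large cyclic group, and almost all groups in each isoclinism class are characterizable (Corollary \ref{6.2}).

The proof has two parts. Theorems \ref{3.1} and \ref{4.1} show that $\mathcal L(G)$ detects a large central cyclic subgroup. The invariant used is the third elasticity $\rho_3$, and groups generated by involutions are handled by a probabilistic construction of atoms. Theorem \ref{5.1} then recovers the multiplication of $G$ from the periods of long sets of lengths. The threshold for $|G|$ is not made explicit. The conjecture for all abelian groups, and the problem for groups with small center such as the dihedral groups, remain open.

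\section{Background on product-one sequences}\label{2}

We follow the notation of \cite{GHK, GGOZ}. For integers $a,b$, the symbol $[a,b]$ denotes the discrete interval. In a group we write $x^y=y^{-1}xy$, and $G'$ is the commutator subgroup. We set $G^j=\{x^j\colon x\in G\}$, and $\mathsf e(G)$ is the largest order of an element. A subset of an abelian group is \emph{aperiodic} if no nonzero translation preserves it.

\subsection{Sequences}
Let $G$ be a finite group and $G_0\subset G$. Sequences over $G_0$ form the free abelian monoid $\mathcal F(G_0)$, with operation $\bdot$ and powers $S^{[j]}$. Deleting $T$ from $S$ gives $S\bdot T^{[-1]}$, while $S^{-1}$ and $S^y$ are formed termwise. When we speak of disjoint subsequences, or of a factor meeting a subsequence, equal terms are regarded as distinguishable.

The set $\pi(S)$ of the products of $S$ in all orders lies in one $G'$-coset. A cyclic shift of an ordering with product one again has product one. The cross number $\mathsf k(S)$ is the sum of $1/\ord(x)$ over the terms $x$ of $S$. A \emph{pair} is a sequence $x\bdot x^{-1}$. We have $\mathsf D(G)\le|G|$, and a product-one free sequence has fewer than $\mathsf D(G)$ terms.

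\subsection{Arithmetic}
Let $\mathcal B(G_0)$ be the monoid of product-one sequences over $G_0$. We write $\Delta(G_0)$ for the set of differences between consecutive elements of its sets of lengths. The elasticity $\rho(G_0)$ is the supremum of $\rho(L)=\max L/\min L$ over these sets, and $\rho(G_0)\le\max\{1,\mathsf D(\la G_0\ra)/2\}$.

Since these monoids are finitely generated, the supremum is attained and the monoids are tame (\cite[Theorem 3.1.4]{GHK}). By tameness, multiplication by a fixed $A\in\mathcal B(G)$ changes $\min\mathsf L(B)$ and $\max\mathsf L(B)$ by amounts bounded independently of $B$.

The largest length of a factorization of a product of three atoms is $\rho_3(G)$. It depends only on $\mathcal L(G)$. The products $U\bdot U^{-1}\bdot1_G$ show that $\mathsf D(G)\le\rho_3(G)$.

The next lemma is a variant of a standard argument (compare \cite[Section 4.3]{GHK}).

\begin{lemma}\label{2.1}
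Let $G$ be a finite group, $d\in\N$, $\varrho>1$, and let $P\subset\Z/d\Z$ be aperiodic. Suppose that $L_1,L_2,\ldots\in\mathcal L(G)$ reduce modulo $d$ to translates of $P$, that $\min L_t\to\infty$, and that $\liminf\rho(L_t)\ge\varrho$. Then there are $A\in\mathcal B(G)$ and $G_0\subset G\setminus\{1_G\}$ such that $\rho(G_0)\ge\varrho$, $\Delta(G_0)\subset d\Z$, and $\mathsf L(A\bdot B)$ reduces to a translate of $P$ for every $B\in\mathcal B(G_0)$.
\end{lemma}

\begin{proof}
Write $L_t=\mathsf L(A_t)$. After passing to a subsequence, each multiplicity in $A_t$ is constant modulo $|G|$, and is either constant or strictly increasing. Let $G_0$ consist of the elements with increasing multiplicity, and let $A=A_1$. Then $A_t=A\bdot B_t$ with $B_t\in\mathcal B(G_0)$, and tameness gives $\rho(G_0)\ge\varrho$.

If $B\in\mathcal B(G_0)$, then $B^{[|G|]}$ divides $B_t$ in $\mathcal B(G_0)$ for large $t$. Hence $L_1+\mathsf L(B)\subset\mathsf L(A\bdot B)$ lies in a translate of $L_t$, and all these sets have $|P|$ residues. As $P$ is aperiodic, $\mathsf L(B)$ has only one residue. Finally, removing $1_G$ from $G_0$ does not change the elasticity.
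\end{proof}

\subsection{Results from the literature}
A word in a free group is \emph{balanced} if each variable occurring in it occurs exactly twice, with opposite exponents $\pm1$.

\begin{proposition}\label{2.2}~
\begin{enumerate}
\item (Schur) If a group $\Gamma$ has a central subgroup $Z$ of finite index $q$, then $x\mapsto x^q$ is a homomorphism $\Gamma\to Z$, and $|\Gamma'|$ is bounded in terms of $q$.
\item (Dietzmann) A conjugation invariant set of $r$ elements of orders at most $s$ generates a group of order at most $s^r$.
\item (Frobenius) If $w$ is a balanced word and $\Gamma$ is a finite group, then the number of solutions of $w=c$ in $\Gamma$ depends only on $\la c\ra$.
\item (Scott) A bijection $\Phi$ between groups with $\Phi(xy)\in\{\Phi(x)\Phi(y),\Phi(y)\Phi(x)\}$ for all $x,y$ is an isomorphism or an anti-isomorphism.
\item (Savchev--Chen) A product-one free sequence of length $r>n/2$ over $C_n$, $n\ge3$, has the form $z^{b_1}\bdot\ldots\bdot z^{b_r}$, where $z$ is a generator, $b_i\in\N$, and $\sum b_i<n$.
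\end{enumerate}
\end{proposition}

\begin{proof}
For 1 and 2 see \cite[10.1.3, 10.1.4, 14.5.7]{Ro} and their proofs, for 4 see \cite{Sc}, and for 5 see \cite{SC}. For 3, an automorphism of the free group turns $w$ into a product of $h$ commutators in distinct variables (\cite[Section I.7]{LS}). The proportion of solutions is then $|\Gamma|^{-1}\sum_\chi\chi(c)\chi(1)^{1-2h}$, summed over the irreducible characters (\cite[Appendix A]{LZ}). This number is rational, hence invariant under Galois conjugation.
\end{proof}

\section{On the third elasticity}\label{3}

Gao and Geroldinger \cite{GG} used the structure of long zero-sum free sequences to prove that $\rho_3(C_n)=n+1$. We extend this, up to a bounded error, to the class $\mathcal Z_k$.

\begin{theorem}\label{3.1}
For every $k$ there is $C$ such that $\rho_3(G)\le\mathsf e(G)+C$ for all $G\in\mathcal Z_k$.
\end{theorem}

We need two lemmas, which are used throughout the paper.

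\begin{lemma}\label{3.2}
Let $G$ be a finite group. In a product $g_1^{y_1}\cdots g_r^{y_r}$, one can replace all but fewer than $|G'|$ of the $y_i$ by $1_G$ without changing its value.
\end{lemma}

\begin{proof}
The product equals $g_1\cdots g_r\,c_1\cdots c_r$, where $c_i=(g_i^{-1}g_i^{y_i})^{g_{i+1}\cdots g_r}\in G'$. Replacing $y_i$ by $1_G$ deletes $c_i$. As long as $|G'|$ or more of the $c_i$ remain, some consecutive ones have product one and can be deleted.
\end{proof}

Let $Z$ be a central subgroup of $G$. A \emph{block} is a sequence of $\ord(xZ)$ terms from one coset $xZ$. Its terms commute, and its product lies in $Z$.

\begin{lemma}\label{3.3}
Let $Z$ be a central subgroup of index $q$ in a finite group $G$, and let $K=q|G'|$.
\begin{enumerate}
\item If $T\mid S$ is a block from $xZ$ and $S\bdot T^{[-1]}$ has at least $K$ terms from $xZ$, then $\pi(S)=\pi(T)\pi(S\bdot T^{[-1]})$.
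\item In an atom, mark $K$ terms from each $Z$-coset, or all of them if there are fewer. Then the products of disjoint blocks of unmarked terms form a product-one free sequence over $Z$.
\item The number of disjoint nontrivial subsequences $T$ of an atom with $\pi(T)\subset G'$ is bounded in terms of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Pulling out central factors, we may assume that all $\mu$ terms from $xZ$ equal $x$. Let $s=|T|$, so that $\mu\ge K+s$. An element of $\pi(S)$ has the form $g_1^{y_1}\cdots g_r^{y_r}x^\mu$, where the $g_i$ are the other terms and $y_i\in\la x\ra$. By Lemma \ref{3.2}, we may assume that fewer than $|G'|$ of the $y_i$ are nontrivial. For these we have $g_i^{y_i}=x^{s-j}g_ix^jx^{-s}$ with $j\in[0,s]$, and $x^{-s}$ is central. So our element is the product of an ordering that ends with at least $s$ copies of $x$. The other inclusion is clear.

2. Otherwise 1 would allow us to split off a product-one factor. Its complement contains the marked terms and is thus nontrivial.

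3. Discard the boundedly many $T$ containing a marked term. Among any $q^q$ of the others there is a nonempty family whose union has a multiple of $q$ terms in each coset. This union consists of blocks with total product in $G'\cap Z$. Among $|G'|$ disjoint such unions, some would together have product one, contrary to 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3.1}]
Implied constants depend only on $k$. Let $Z_0$ be central and cyclic of index $k_0\le k$. Set $Z=Z_0^{k_0}$, $n=|Z|$, and $e=\mathsf e(G)$. Then $[G:Z]\le k^2$.

For $x\in G$, write $\la x,Z_0\ra=A_1\times A_2$ with $A_1$ cyclic of maximal order. Then $|A_2|$ divides $k_0$, so $Z\subset A_1^{k_0}$. Hence $[A_1:Z]$ is a multiple of $\gcd(k_0,|A_1|)$, and so of $\exp(A_2)$. It follows that $\ord(xZ)\le[A_1:Z]\le e/n$. Thus blocks have length at most $e/n$, and Lemma \ref{3.3}.2 gives $\mathsf D(G)\le e+O(1)$.

Assume that $U_1\bdot U_2\bdot U_3=W_1\bdot\ldots\bdot W_\ell$ is a relation between atoms with $\ell\ge e+C$ and $C$ large. Say that $W_j$ has \emph{type} $i$ if it avoids $U_i$ and meets the other two. Let $m_i$ be the number of atoms of type $i$, where $m_1\le m_2\le m_3$. By Lemma \ref{3.3}.3, at least $\ell-m_i-O(1)$ of the $W_j$ meet $U_i$. Since $|U_i|\le e+O(1)$, we obtain $m_1\ge C-O(1)$ and
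\begin{equation}\label{excess}
|U_i|\ge\ell-m_i-O(1),\qquad \sum_{W_j\text{ meets }U_i}\bigl(|W_j\cap U_i|-1\bigr)\le m_i .
\end{equation}

Mark terms in each $U_i$ as in Lemma \ref{3.3}.2. A \emph{packet} is a nonempty union of atoms $W_j$ of one type, without marked terms, which meets each $U_i$ in a union of blocks, and for which all these blocks together have product one. By the two pigeonhole arguments in Lemma \ref{3.3}.3, a sufficiently large bounded number of atoms of one type contains a packet. So we can fix at least $m_i/O(1)$ disjoint packets of each type $i$.

Let $i\in\{1,2\}$. Split all but $O(1)$ of the unmarked terms of $U_i$ into $r_i$ blocks, compatibly with the packets. Then $r_i\ge|U_i|n/e-O(1)$. As $m_i\le\ell/2$ and $C$ is large, \eqref{excess} yields $r_i>n/2$ and $r_i\ge n-m_i$. By Proposition \ref{2.2}.5, the blocks have products $z_i^b$ for a generator $z_i$ of $Z$, where $b\ge1$ and $\sum(b-1)\le m_i$. For a packet $p$, let $\beta_i(p)$ be the sum of the exponents $b$ of its blocks in $U_i$. For $j\ne i$, \eqref{excess} gives
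\[
\sum_{p\text{ of type }j}\beta_i(p)\le m_j+2m_i ,
\]
and all summands are positive. This has three consequences.
\begin{itemize}
\item Some packet of type $3$ has bounded values $\alpha_i=\beta_i(p)$ for $i=1,2$. Then $z_1^{\alpha_1}z_2^{\alpha_2}=1_G$.
\item At least $m_2/O(1)$ packets of type $2$ share a bounded value $\beta_1(p)=\beta$. For each of them, the blocks in $U_3$ multiply to $z_1^{-\beta}$.
\item At least $m_1/O(1)$ packets of type $1$ have $\beta_2(p)=O(m_2/m_1)$.
\end{itemize}
Among $\alpha_2\beta$ of the last packets, choose a nonempty family with $\sum\beta_2(p)=\alpha_2\beta\gamma$ for an integer $\gamma=O(m_2/m_1)$. Its blocks in $U_3$ multiply to $z_2^{-\alpha_2\beta\gamma}=z_1^{\alpha_1\beta\gamma}$. Since $m_1$ is large, we can add $\alpha_1\gamma$ of the above packets of type $2$. We get blocks in $U_3$ with total product one, contrary to Lemma \ref{3.3}.2.
\end{proof}

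\section{On groups with small third elasticity}\label{4}

In this section the group is arbitrary. We prove a converse of Theorem \ref{3.1} whose hypotheses refer only to $\mathcal L(G)$.

\begin{theorem}\label{4.1}
For every $C\in\N$ there are $k$ and $e_0$ with the following property. Let $G$ be a finite group and $e\ge e_0$ an integer such that $\rho_3(G)\le e+C$ and
\[
\{2t+i(e-2)\colon i\in[0,t]\}\in\mathcal L(G)\quad\text{for all }t\in\N .
\]
Then $G\in\mathcal Z_k$.
\end{theorem}

Throughout the section, implied constants depend only on $C$.

\begin{lemma}\label{4.2}
If $\mathsf D(G)\le\mathsf e(G)+C$, then $G\in\mathcal Z_k$ for some $k=O(1)$.
\end{lemma}

\begin{proof}
Let $\ord(g)=n=\mathsf e(G)$ and $x\in G$. Let $j\in\N$ be minimal such that $g^j$ commutes with $x$, and suppose that $j\ge2$. The elements $y_i=g^{-i}x^{-1}g^{i+2-j}$, for $i\in[0,j-1]$, are distinct. The sequence $x\bdot y\bdot g^{[j-2]}$ is product-one only for $y\in\{y_0,\ldots,y_{j-2}\}$, while $xg^{j-1}y_{j-1}g^{n-1}=1_G$. As $x\notin\la g\ra$, it follows that $x\bdot y_{j-1}\bdot g^{[n+j-2]}$ is an atom. Hence $j\le C$, and $Z=\la g^{C!}\ra$ is central.

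The order of $gZ$ is bounded. So if $|G/Z|$ were too large, we could choose $x_1,\ldots,x_{C+1}$ successively such that $x_i^{-1}$ is not, modulo $Z$, a product of powers of $g$ and of distinct earlier terms. Then $g^{[n-1]}\bdot x_1\bdot\ldots\bdot x_{C+1}$ would be product-one free of length at least $\mathsf D(G)$, which is impossible.
\end{proof}

\begin{proposition}\label{4.3}
Let $U$ be an atom over $G$ with $\rho_3(G)\le|U|+C$, and let $\Gamma=\la\supp(U)\ra$. If $|\supp(U)|$ is large in terms of $C$, then $|\Gamma'|=O(1)$.
\end{proposition}

\begin{proof}
Let $m=C+4$, and let $y_1,\ldots,y_{2m}$ be independent and uniformly distributed in $\Gamma$. By a \emph{word} we mean an ordering of a subset of the $4m$ symbols $y_i^{\pm1}$. Let $B$ be the number of words.

Call $c\in\Gamma$ \emph{popular} if some balanced word equals $c$ with probability at least $1/(2B)$. There are at most $2B^2$ popular elements, and they form a conjugation invariant set. By Proposition \ref{2.2}.3, all generators of $\la c\ra$ are popular together with $c$, so their orders are bounded. Hence they generate a normal subgroup $\Lambda$ of bounded order. We show that $\Gamma'\subset\Lambda$.

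For $x,x'\in\Gamma$, let $\Pr_{x,x'}$ be the probability conditioned on $y_1\cdots y_m=x$ and $y_{m+1}\cdots y_{2m}=x'$. Call $(x,x')$ \emph{bad} if $\Pr_{x,x'}(w=1_G)\ge1/(2B)$ for some unbalanced word $w$. If $w$ contains exactly one of $y_i,y_i^{-1}$ and $i\le m$, then $\sum_x\Pr_{x,x'}(w=1_G)=1$ for each $x'$. The symmetric statement holds if $i>m$. So a set $X\times X'$ with $|X|=|X'|$ contains at most $2B^2|X|$ bad elements.

\smallskip\noindent
\textbf{Claim.} Let $x$ and $x'$ be products of disjoint subsequences of $U$ of length at most two. If $(x,x')$ is not bad, then their commutator $c$ is popular.

\smallskip
With conditional probability greater than $1/2$, no unbalanced word equals $1_G$. Consider such an outcome. The element $c$ is the value of a balanced word in all $2m$ variables. Choose a minimal set $I$ for which
\[
V=c^{-1}\bdot{\prod}^\bullet_{i\in I}(y_i\bdot y_i^{-1})
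\]
is product-one. If $V$ were a product of two nontrivial product-one sequences, the factor avoiding $c^{-1}$ would be balanced, and the other one would contradict the minimality of $I$. So $V$ is an atom.

Now $c^{-1}$ forms a product-one sequence together with at most four of the $|U|$ pairs in $U\bdot U^{-1}$. Therefore $U\bdot U^{-1}\bdot V$ has a factorization of length at least $|U|-3+|I|$, which forces $|I|<m$. Thus some balanced word in fewer than $m$ variables equals $c$ with conditional probability at least $1/(2B)$. The conditioning does not affect the joint distribution of fewer than $m$ variables, and the claim follows.

\smallskip
Let $s,t\in\supp(U)$ be distinct. If $|\supp(U)|>8B^2+5$, there are distinct $u,v\in\supp(U)\setminus\{s,t\}$ such that none of $(su,tv)$, $(su,v)$, $(u,tv)$, $(u,v)$ is bad. Modulo $\Lambda$, both $su$ and $u$ then commute with $tv$ and $v$. So $s$ commutes with $t$ modulo $\Lambda$.
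\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
Let $d=e-2$. Lemma \ref{2.1} gives $G_0\subset G\setminus\{1_G\}$ with $\rho(G_0)\ge e/2$ and $\Delta(G_0)\subset d\Z$. If $x,x^{-1}\in G_0$ and $\ord(x)\ge3$, then $d$ divides $\ord(x)-2$. In this case $\mathsf e(G)\ge e\ge\mathsf D(G)-C$, and Lemma \ref{4.2} applies. We may thus assume that all pairs over $G_0$ consist of involutions, and we derive a contradiction for large $e$.

Take a relation $U_1\bdot\ldots\bdot U_r=W_1\bdot\ldots\bdot W_\ell$ between atoms over $G_0$ with $\ell\ge re/2$. At least $6-2|W_j|$ terms of $W_j$ are involutions. Summing, we find an atom $U$ among the $U_i$ in which at least $3e-2\mathsf D(G)\ge e-2C$ terms are involutions. It has at most $3C$ other terms, and $\rho_3(G)\le|U|+3C$. Let $E$ be the set of involutions in $\supp(U)$, and set $\Gamma=\la\supp(U)\ra$ and $\Gamma_1=\la E\ra$.

\smallskip\noindent
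STEP 1. \ $|\Gamma'|=O(1)$.

Let $s\in E$ have multiplicity $\mu$. A product-one ordering of $U$ contains at least $\lfloor\mu/2\rfloor-3C$ disjoint segments $s\,u_i\,s$ with all terms in $E$. By linear algebra over $\mathbb F_2$, there is a set $J$ containing all but at most $|E|$ of them such that $u=\prod^\bullet_{i\in J}u_i$ has only even multiplicities. Replacing $s\,u_i\,s$ by $u_i^s$ for $i\in J$ gives a product-one sequence $W$, and
\[
U\bdot U^s\bdot(U^s)^{-1}=W\bdot s^{[2|J|]}\bdot u\bdot\bigl(U^s\bdot(U^s)^{-1}\bdot(u^s)^{[-1]}\bigr).
\]
The last three factors together consist of $|U|+|J|$ pairs. Hence $|J|\le3C$, and $\mu\le2|E|+O(1)$. This holds for each $s\in E$, so $|E|$ is large when $e$ is. Now apply Proposition \ref{4.3}.

\smallskip\noindent
STEP 2. \ $|E|\ge e-O(1)$.

By Step 1, conjugacy classes in $\Gamma$ are bounded. So each $\Gamma_1$-conjugate of an element of $\Gamma$ is obtained by conjugating with a bounded word in $E$. In particular,
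\begin{equation}\label{fewpairs}
\text{each element of $\Gamma_1'$ lies in $\pi(P)$ for a product $P$ of $O(1)$ pairs over $E$.}
\end{equation}
Write $U=T\bdot P$, where $P$ is a product of $p$ pairs over $E$ and $p$ is maximal. A product-one ordering of $U$ gives an equation $g_1^{y_1}\cdots g_j^{y_j}\eta=1_G$, where the $g_i$ are the terms of $T$, $y_i\in\Gamma_1$, and $\eta\in\Gamma_1'$. By Lemma \ref{3.2} and \eqref{fewpairs}, $T\bdot P'$ is product-one for a product $P'$ of $p'=O(1)$ pairs over $E$.

For $\ell'\in\mathsf L(T\bdot P')$, the sequence $U\bdot P'$ has the lengths $1+p'$ and $\ell'+p$. If $p>p'$, their difference is positive and smaller than $|U|/2<d$, which is impossible. So $p=O(1)$, as required.

\smallskip\noindent
STEP 3. \ The contradiction.

If $V$ is an atom over $E$, then $\{2,|V|\}\subset\mathsf L(V^{[2]})$, so $|V|=2$ or $|V|\ge e$. Hence a product-one sequence over $E$ of length less than $e$ has only even multiplicities. By \eqref{fewpairs} and Step 2, there are $s_1,\ldots,s_j,t_1,\ldots,t_j\in E$, with $2j=e-O(1)$, which are independent in the elementary $2$-group $\Gamma_1/\Gamma_1'$.

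We now use a construction familiar from the abelian case (compare \cite{GGY}). Let $X_1$, $X_2$, $X_3$ be the sequences of the $s_i$, the $t_i$, and the $s_it_i$, and choose $x_i\in\pi(X_i)$. With indices modulo $3$, the sequences $X_i^{-1}\bdot X_{i+1}$ are product-one free. So the three sequences $X_i^{-1}\bdot X_{i+1}\bdot(x_{i+1}^{-1}x_i)$ are atoms. Their product consists of $3j$ pairs and a product-one sequence of length three. Thus $\rho_3(G)\ge3e/2-O(1)$, a contradiction.
\end{proof}

\section{On the periods of sets of lengths}\label{5}

\begin{theorem}\label{5.1}
For every $k$ there are, up to isomorphism, only finitely many pairs of non-isomorphic groups $G,G^*\in\mathcal Z_k$ with $\mathcal L(G)=\mathcal L(G^*)$.
\end{theorem}

The proof occupies the whole section. As in \cite{GS}, we multiply a short sequence by a high power of $g\bdot g^{-1}$ and consider the lengths modulo $\ord(g)-2$. We choose the short sequence generically, so that each residue identifies one of its subsequences. We then show that any realization of these residues over $G^*$ contains a copy of almost all of the short sequence.

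Assume that there is an infinite sequence of such pairs, where $k\ge2$. Let $Z_0\subset G$ and $Z_0^*\subset G^*$ be central and cyclic of index at most $k$. Set $k_0=[G:Z_0]$, $M=(k!)^2$, and $N=(k^2M)!$. We name the groups so that
\begin{equation}\label{order}
|G^*|\le|G|,\quad\text{and}\quad |G^M|\le|(G^*)^M|\ \text{ if }\ |G^*|=|G| .
\end{equation}
By Proposition \ref{2.2}.1, $Z=G^M$ is a subgroup with $Z_0^M\subset Z\subset Z_0^{k_0}$. Put
\[
Z=\la g\ra,\quad n=|Z|,\quad d=n-2,\quad Q=G/Z,\quad q=|Q|\le kM .
\]
Then $n\to\infty$. Let $z$ generate $Z_0/Z$, and let $q_0=\ord(z)$.

We fix a free ultrafilter on the index set of the sequence of pairs. Objects are chosen for each pair, and statements are meant to hold on a set belonging to the ultrafilter. Limits, the symbols $O$ and $o$, and the word ``bounded'' refer to this ultrafilter. Data with boundedly many possible values, such as $(Q,z)$, are treated as constant. Where it matters that a constant depends only on $k$, we say so.

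\subsection{Sets of lengths over $G$}
Let $\T=\{\ep(t)\colon t\in\R\}$, where $\ep(t)=\exp(2\pi\mathrm it)$. Let $\widehat G$ be the central product of $G$ and $\T$ in which $g=\ep(1/n)$. Then $\widehat G/\T=Q$. Lift each $h\in Q$ to an element $\widehat h\in\widehat G$ of the same order. Since $y\mapsto y^N$ is a homomorphism, each product of such lifts has order dividing $N$.

Choose multiples $m,m'$ of $N$, with $m$ large in terms of $k$, and $m'$ large in terms of $k$ and $m$. Let $\Omega$ be a set of indices $i$ carrying \emph{labels} $h_i\in Q$, where $z$ occurs $m'$ times and every other element occurs $m$ times. For numbers indexed by $\Omega$, a subscript $I\subset\Omega$ denotes summation over $I$. Fix positive reals $\theta_i$ that are linearly independent in the $\Q$-space $\R/\Q$ and satisfy $\theta_\Omega<1/N$. Choose reals $s_i$ with $\theta_i\le s_i<\theta_i+1/n$ such that
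\[
x_i=\widehat h_i\,\ep(s_i)\in G .
\]
Let $X_I$ be the sequence of the $x_i$ with $i\in I$. Let $\mathcal K(I)\subset\frac1N\Z$ be the set of all $\kappa$ with $0\le\kappa<1$ for which $\ep(\kappa)$ is a product of the $\widehat h_i$, $i\in I$, in some order. Grouping equal labels shows that $0\in\mathcal K(\Omega)$. Hence
\[
A_t=X_\Omega\bdot(g^{-1})^{[ns_\Omega]}\bdot(g\bdot g^{-1})^{[nt]}\in\mathcal B(G),\qquad\liminf_{t\to\infty}\rho(\mathsf L(A_t))\ge n/2 .
\]

Give the terms $x_i$, $g$, $g^{-1}$ the weights $0$, $1/n$, $1-1/n$. The \emph{residue} of a factorization is its total weight minus its length, taken in $\R/d\Z$. The set of residues of $A_t$ increases with $t$ and lies in one coset of $\Z/d\Z$. So it is equal to a fixed set $P$ for all large $t$.

\begin{lemma}\label{5.2}~
\begin{enumerate}
\item For each $r\in P$ there are unique $I=I(r)\subset\Omega$ and $\kappa\in\mathcal K(I)$ with $r=d(\theta_I+\kappa)+O(1)$.
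\item The empty set, and each set of $N$ indices with equal labels, is of the form $I(r)$.
\item If all labels in $I=I(r)$ equal $z$, then $r$ is within $qm$ of $ns_I-|I|/q_0$.
\item $P$ is aperiodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Atoms avoiding $X_\Omega$ contribute $0$ to the residue. As $g$ is central, any other atom is $X_W\bdot g^{[n-a_W]}$ or $X_W\bdot(g^{-1})^{[a_W]}$, where $a_W=n(s_W+\kappa_W)\in[1,n-1]$ and $\kappa_W\in\mathcal K(W)$. Therefore
\[
r=\sum_{W\text{ of the second kind}}(a_W-1)-\sum_{\text{all }W}a_W/n .
\]
This gives 1, with $I$ the union of the sets $W$ of the second kind. For 2, factor $X_I\bdot(g^{-1})^{[ns_I]}$, $X_{\Omega\setminus I}\bdot g^{[n-ns_{\Omega\setminus I}]}$, and the rest of $A_t$ separately.

If all labels in $W$ equal $z$, then $q_0$ divides $|W|$ and $\kappa_W=0$. If this $W$ is of the second kind, then $|W|=q_0$, since otherwise the atom would split. Moreover, $\sum a_W/n\le s_\Omega+(q-1)m$. This proves 3.

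Finally, let $P+\delta=P$. Since $|P|$ is bounded, $\delta/d$ is rational with bounded denominator. So $I(r)=\emptyset$ implies $I(r+\delta)=\emptyset$, and $\mathcal K(\emptyset)=\{0\}$ gives $\delta=0$.
\end{proof}

\subsection{Their realization over $G^*$}
Apply Lemma \ref{2.1} to $G^*$ and the sets $\mathsf L(A_t)$ with $t$ large. We get $A\in\mathcal B(G^*)$ and $G_0\subset G^*\setminus\{1\}$ with $\rho(G_0)\ge n/2$ and $\Delta(G_0)\subset d\Z$. The group $H=\la G_0\ra$ satisfies $|H|\ge2\rho(G_0)\ge n$. Hence the central subgroup $Y=H\cap Z_0^*$ has index at most $kq$ in $G^*$. From now on, blocks refer to $Y$. The constant $K$ of Lemma \ref{3.3} is bounded in terms of $k$.

The factorization length modulo $d$ is a homomorphism on $\mathcal B(G_0)$. As $\R/d\Z$ is divisible, it extends to a homomorphism $\omega\colon\mathcal F(G_0)\to\R/d\Z$.

Let $F\in\mathcal F(G^*)$ and $c\in H/H'$. A \emph{factorization of $(F,c)$} is a factorization of a product-one sequence $F\bdot w$, where $w\in\mathcal F(G_0)$ and $\pi(w)\subset c$. Its \emph{residue} is $\omega(w)$ minus its length. Atoms avoiding $F$ contribute $0$. Let $R(F,c)$ be the set of residues, and let $\mathsf C(F)=\{c\colon R(F,c)\ne\emptyset\}$. Then
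\[
R(F,c)+R(F',c')\subset R(F\bdot F',cc').
\]
Also, $\mathsf C(F)$ consists of the classes of $\eta_1\cdots\eta_j$, where $\eta_i\in H$ and $y_1\eta_1\cdots y_j\eta_j=1$ for an ordering $y_1,\ldots,y_j$ of $F$. In particular, $\mathsf C(F^{-1})=\mathsf C(F)^{-1}$.

Call $(F,c,\gamma)$ \emph{embedded} if $\gamma+R(F,c)\subset P$. In this case, a factorization with residue $r$ has the \emph{position} $I(\gamma+r)$.

Each element of $H'$ lies in $\pi(B)$ for some $B\in\mathcal B(G_0)$. So if $\pi(w)\subset H'$, then $w\bdot B\in\mathcal B(G_0)$ for some such $B$. Thus $R(A,1)$ is the union of the sets $\omega(B)-\mathsf L(A\bdot B)$ with $B\in\mathcal B(G_0)$. Each of them contains $-\mathsf L(A)$ modulo $d$ and, like this set, is a translate of $P$. Consequently
\begin{equation}\label{full}
\gamma_A+R(A,1)=P\quad\text{for some }\gamma_A .
\end{equation}

\begin{lemma}\label{5.3}
There are $a,b\in G_0$ of order at least $n$ and bounded $u,v\in\N$ with $a^u=b^{-v}\in Y$.
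\end{lemma}

\begin{proof}
Take a relation $U_1\bdot\ldots\bdot U_r=W_1\bdot\ldots\bdot W_\ell$ between atoms over $G_0$ with $\ell\ge rn/2$. As $|U_i|\le qn$, at least half of the $W_j$ have length at most $4q$. The equation $x^j=1$ has at most $kj$ solutions in $G^*$. So by Lemma \ref{3.3}.3, each $U_i$ has only $O(n^{3/4})$ terms of order at most $n^{1/4}$. Hence there is an atom $W$ over $G_0$ with $|W|\le4q$ and without such terms. We choose $W$ as short as possible.

Let $x$ be a term of $W$, of order $j$. Following an argument in \cite[Section 6]{GGOZ}, write $W^{[j]}=x^{[j]}\bdot(W\bdot x^{[-1]})^{[j]}$. Both factors are product-one. Thus $W^{[j]}$ has a length between $2$ and $1+j(|W|-1)/|W|<j$, whence $j\ge d+2=n$.

Fix $a\in\supp(W)$. If some nontrivial product-one sequence over $\{a,b\}$, with $b\in\supp(W)$, has bounded length, then applying the homomorphism $y\mapsto y^N$ to it proves the lemma. Assume that there is none, and let $x\in\supp(W)$. A sequence $S\in\mathcal B(\{a,x\})$ with $|S|\le5|G^*|$ has only lengths $o(n)$, and therefore a single length $\ell(S)$.

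Let $V$ be an atom over $\{a,x\}$. Start with the trivial sequence $V_0$. Obtain $V_{j+1}$ from $V_j\bdot V$ by deleting $y^{[\ord(y)]}$ as long as some $y$ has multiplicity at least $2|G^*|$. The $V_j$ are product-one by Lemma \ref{3.3}.1, and $\ell(V_j)-\mathsf k(V_j)=j(1-\mathsf k(V))$. Only finitely many $V_j$ are distinct, so $\mathsf k(V)=1$. Thus cross numbers are integral on $\mathcal B(\{a,x\})$.

The intersection of the groups $\la x\ra$, $x\in\supp(W)$, has bounded index. Let $n_1$ be its order and $u_x=\ord(x)/n_1$. Then $x^{u_x}=a^{ju_a}$ for some $j\in[1,n_1]$. The product-one sequence $x^{[u_x]}\bdot a^{[(n_1-j)u_a]}$ has cross number $(1+n_1-j)/n_1$, so $j=1$. Now raising to the power $N\prod u_x$ is a homomorphism that sends every term of $W$ to a bounded positive power of $a$. This contradicts $\ord(a)\ge n$.
\end{proof}

We fix such $a,b,u,v$, taking $b=a^{-1}$ if this is possible. Let $\zeta=a^u$, and let $N_1$ be the bounded index of $\la\zeta\ra$ in $G^*$. Each element of $H$ is a power of $\zeta$ times a bounded word in $G_0$.

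For $r\in\R/d\Z$, let $[r]\in\R/\Q$ be the class of $\lim r/d\in\R/\Z$. For $y\in G^*$, write $y^{N_1}=a^j$ with $j=O(n)$, and set
\[
\varphi_a(y)=[j\omega(a)]/N_1\in\R/\Q .
\]
Since $\ord(a)\omega(a)=1$, this is well defined and additive, and $\varphi_a(a^j)=[j\omega(a)]$ for $j=O(n)$. It is constant on cosets of $(G^*)'$, so $\varphi_a(S)$ makes sense for every sequence $S$. Define $\varphi_b$ likewise, and put $\varphi=\varphi_a-\varphi_b$.

A \emph{splitting} of $(F,c)$ is a couple $(S,c_1)$ with $S\mid F$, $c_1\in\mathsf C(S)$, and $cc_1^{-1}\in\mathsf C(F\bdot S^{[-1]})$.

\begin{lemma}\label{5.4}
If $|F|$ is bounded, then the values $[r]$ with $r\in R(F,c)$ are exactly the values $\varphi(S)-\varphi_a(F)$, where $(S,c_1)$ is a splitting of $(F,c)$.
\end{lemma}

\begin{proof}
For $x\in G_0$, some sequence $x^{[N_1]}\bdot a^{[j]}$ with $j<\ord(a)$ is product-one, and its lengths are bounded. The same is true for $b$. Hence $[\omega(w_0)]=\varphi_a(w_0)=\varphi_b(w_0)$ for all $w_0\in\mathcal F(G_0)$ of bounded length. We assert that
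\begin{equation}\label{dich}
[\omega(w)]\in\{\varphi_a(w),\varphi_b(w)\}\quad\text{if $w\in\mathcal F(G_0)$ is a subsequence of an atom.}
\end{equation}
Choose a bounded $w_0$ and $j<\ord(a)$, $j'<\ord(b)$ such that $w\bdot w_0\bdot a^{[j]}$ and $w\bdot w_0\bdot b^{[j']}$ are product-one, and factor both. If one factorization has length $o(n)$, then \eqref{dich} follows. Otherwise both contain $n/O(1)$ atoms of bounded length that avoid $w_0$. Then, for some bounded $i,i'\ge0$, the sequence $w$ has $n/O(1)$ disjoint nontrivial bounded subsequences with product $a^{-i}$ modulo $(G^*)'$, and as many with product $b^{-i'}$. By Lemma \ref{3.3}.3, $i,i'>0$. Thin out the two families so that they are disjoint from each other. Uniting $ui'$ members of the first with $vi$ members of the second, again and again, contradicts Lemma \ref{3.3}.3. This proves \eqref{dich}.

In a factorization of $(F,c)$, let $T_j\bdot w_j$ be the atoms meeting $F$, where $T_j\mid F$. By \eqref{dich}, $[\omega(w_j)]$ is $-\varphi_a(T_j)$ or $-\varphi_b(T_j)$. The union $S$ of the $T_j$ of the latter kind gives a splitting with $[r]=\varphi(S)-\varphi_a(F)$.

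Conversely, let $(S,c_1)$ be a splitting. As $\zeta$ is central, there is a product-one sequence $S\bdot w_0\bdot b^{[j]}$ with $w_0$ bounded, $j<\ord(b)$, and $\pi(w_0\bdot b^{[j]})\subset c_1$. Its lengths are bounded, so its residues have class $-\varphi_b(S)$. Treat $F\bdot S^{[-1]}$ in the same way with $a$, and add.
\end{proof}

\begin{lemma}\label{5.5}
There is an embedded triple $(F,c,\gamma)$, with $|F|$ bounded and with a factorization of position $\emptyset$, such that all $\theta_i$ lie in the $\Q$-span of the values of $\varphi$ on the terms of $F$.
\end{lemma}

\begin{proof}
We first prove two claims.

\smallskip\noindent
\textbf{Claim A.} Each position attained by an embedded triple $(F,c,\gamma)$ is attained by a factorization whose atoms contain boundedly many terms of $F$ each.

\smallskip
Among the factorizations with this position, take one with the most atoms meeting $F$. Suppose that an atom $V$ has unboundedly many terms of $F$. In a product-one ordering of $V$, two of the partial products ending in such terms differ by a factor $\zeta^j$ with $0\le j=o(n)$. So $V=V_1\bdot V_2$, where both factors meet $F$, $\zeta^j\in\pi(V_1)$, and $\zeta^{-j}\in\pi(V_2)$.

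Add the product-one sequence $(a^{[u]}\bdot b^{[v]})^{[j]}$, and replace $V$ by factorizations of $V_1\bdot b^{[vj]}$ and $V_2\bdot a^{[uj]}$. By Lemma \ref{3.3}.3, these have length $O(j+1)$. So the residue changes by $o(n)$, and the position is preserved. This contradicts our choice.

\smallskip\noindent
\textbf{Claim B.} All $\theta_i$ lie in the span of the values $\varphi(x)$, where $x$ runs through all choices of a term of $A$.

\smallskip
Otherwise some linear map $\lambda\colon\R/\Q\to\Q$ vanishes on all these $\varphi(x)$, but not on all $\theta_i$. By Lemma \ref{5.2}.2 and \eqref{full}, $(A,1,\gamma_A)$ attains positions $I,I'$ with $\lambda(\theta_I)\ne\lambda(\theta_{I'})$. Among the embedded triples $(F,c,\gamma)$ with $F\mid A$ that attain two such positions, choose one with $|F|$ minimal. By Lemma \ref{5.4}, $|F|$ is unbounded.

Take a block $T\mid F$, with product $y$, and a sequence $T'$ of $K$ further terms of $F$ from the same coset. Choose $r_T\in R(T,y^{-1}H')$. Then $(F\bdot T^{[-1]},cy,\gamma+r_T)$ is embedded.

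Consider a factorization of position $I$ as in Claim A. Its atoms meeting $T\bdot T'$ form a factorization of some $(F_1,c_1)$ with $|F_1|$ bounded, say of residue $r_1$. By Lemma \ref{3.3}.1, $(F_1\bdot T^{[-1]},c_1y)$ has a factorization, say of residue $r_1'$. Both $r_1$ and $r_1'+r_T$ lie in $R(F_1,c_1)$, so $\lambda([r_1])=\lambda([r_1'+r_T])$ by Lemma \ref{5.4}. Keeping the other atoms, we see that the shorter triple attains a position $J$ with $\lambda(\theta_J)=\lambda(\theta_I)$. The same holds for $I'$, contrary to minimality.

\smallskip
By Claim B, finitely many terms of $A$ suffice to span all $\theta_i$. Take a factorization of $(A,1)$ of position $\emptyset$ as in Claim A. Its atoms containing these terms form a factorization of some $(F,c)$ with $|F|$ bounded. Let $\gamma$ be $\gamma_A$ plus the residue of the other atoms.
\end{proof}

\subsection{Reconstruction of the group}

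\begin{proof}[Proof of Theorem \ref{5.1}]
Let $(F,c,\gamma)$ be as in Lemma \ref{5.5}. By Lemma \ref{5.4}, there is a splitting $(S_0,c_0)$ with $[\gamma]=\varphi_a(F)-\varphi(S_0)$.

Divide the terms of $F$ into at most $2kq$ \emph{classes}, according to their $Y$-coset and to membership in $S_0$. In each class with at least $2N^2+K+4N$ terms, reserve $2N^2+K$ terms and call the others \emph{free}. The number of non-free terms is at most a constant $B$ depending only on $k$. Put $\widetilde x=x^{-1}$ for terms in $S_0$, and $\widetilde x=x$ for the others.

\smallskip\noindent
STEP 1. \ If $T$ consists of at most $2N$ free terms and $c'\in\mathsf C(\widetilde T)$, then the symmetric difference $S_0\triangle T$ gives a splitting $(S_0\triangle T,c_0c')$.

For each term $x$ of $T$ in $S_0$, remove from $S_0$ the term $x$ and $N-1$ reserved terms of its class. Let $y_x\in Y$ be their product, and let $y=\prod y_x$. By Lemma \ref{3.3}.1, $c_0y$ lies in the set $\mathsf C(\cdot)$ of what remains. In $\widetilde T$, replace each such $x^{-1}$ by its $N-1$ reserved terms, whose product is $x^{-1}y_x$. Then $c'y^{-1}$ lies in the set $\mathsf C(\cdot)$ of the result. The two sequences together form $S_0\triangle T$, so $c_0c'\in\mathsf C(S_0\triangle T)$. The same argument applies to the complement of $S_0$, with $\widetilde T^{-1}$ and $c'^{-1}$.

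By Lemmas \ref{5.4} and \ref{5.2}.1, it follows for such $T$ that
\begin{equation}\label{key}
\mathsf C(\widetilde T)\ne\emptyset\quad\Longrightarrow\quad\varphi(\widetilde T)=\theta_I\ \text{ for some $I$ whose labels are product-one over $Q$.}
\end{equation}

\smallskip\noindent
STEP 2. \ Identifying the terms.

We can apply \eqref{key} to $N$ free terms of one class, and to two disjoint such sets. So for free $x$, $\varphi(\widetilde x)$ is a rational combination of the $\theta_i$. Fix $i$, and let $v_x$ be the coefficient of $\theta_i$.

Within a class, any two values $v_x$ differ by $0$ or $\pm1$, so $2N$ of them share a value $v$. From $Nv,2Nv\in\{0,1\}$ we get $v=0$. Filling up with these terms, we see that $v_x\in\{0,1\}$ and $v_x+v_{x'}\le1$ for all distinct free terms $x,x'$, in any classes. Thus $\varphi(\widetilde x)=\theta_{I_x}$ with pairwise disjoint sets $I_x$. By Lemma \ref{5.5}, at least $|\Omega|-B$ of them are nonempty. So at least $|\Omega|-2B$ are singletons.

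If $I_x=\{i\}$, put $x_i^*=\widetilde x$. For each $h\in Q$, choose a largest set $\Omega_h$ of such indices with label $h$ whose terms belong to one class. Then $|\Omega_h|\ge2N$ and $|\Omega_z|\ge(m'-2B)/(2kq)$. There is $f(h)\in G^*$ with $x_i^*\in f(h)Y$ for all $i\in\Omega_h$.

\smallskip\noindent
STEP 3. \ $H$ is central and cyclic of order $n$ and index $q$.

Suppose that $f(h')\in Hf(h)H$. Apply \eqref{key} to $N-1$ indices from $\Omega_h$ and a further one from $\Omega_{h'}$. This gives $h^{N-1}h'=1$, so $h'=h$. Hence $H$ has at least $q$ double cosets, while $[G^*:H]\le|G^*|/n\le q$. Therefore $|G^*|=|G|$, $|H|=n$, the subgroup $H$ is normal, and the $f(h)$ represent its cosets.

By \eqref{key}, $f(h)\in H$ implies $h=1$, and $f(h)^Mf(h')\in H$ implies $h'=h^{-M}=1$. So $(G^*)^M\subset H$, and \eqref{order} shows that $H=(G^*)^M\subset Z_0^*$. In particular, $Y=H$.

Since $\rho(G_0)=n/2$ is attained, some product of atoms of length $n$ over $G_0$ is a product of pairs. An atom of length $n$ over $C_n$ is constant. By our choice of $a$ and $b$, we conclude that $H=\la a\ra$ and $b=a^{-1}$.

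\smallskip\noindent
STEP 4. \ $G^*$ embeds in $\widehat G$.

We now have $\omega(a)+\omega(b)=n\omega(a)=n\omega(b)=1$. Let $c=a^{j_0}$ with $0\le j_0<n$. For a splitting $(S,b^j)$ with $0\le j<n$, complete $S$ by $b^{[j]}$ and its complement by fewer than $n$ copies of $a$, and factor both. The residue is $j+j_0\omega(a)+O(1)$. For $(S_0,c_0)$ the position is $\emptyset$. So Step 1 and Lemma \ref{5.2}.1 give the following refinement of \eqref{key}, for $I\subset\bigcup\Omega_h$ with $|I|\le2N$:
\begin{equation}\label{fine}
\text{if $a^j$ is a product of the $x_i^*$, $i\in I$, then }\lim j/n\in\theta_I+\mathcal K(I)\ \text{ in }\R/\Z .
\end{equation}

Let $\widehat{G^*}$ be the central product of $G^*$ and $\T$ in which $a=\ep(1/n)$. Choose $\widehat f(h)\in f(h)\T$ with $\widehat f(h)^N=1$, and write $x_i^*=\widehat f(h)\ep(s_i^*)$ for $i\in\Omega_h$. By \eqref{fine}, $\lim s_I^*=\theta_I$ in $\R/\Z$ for every $N$-subset $I\subset\Omega_h$. So $\lim s_i^*-\theta_i$ is constant on $\Omega_h$ and is annihilated by $N$. Absorbing it into $\widehat f(h)$, we may assume that $\lim s_i^*=\theta_i$ in $\R$. Define a bijection
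\[
\Phi\colon\widehat{G^*}\to\widehat G,\qquad\widehat f(h)\ep(t)\mapsto\widehat h\,\ep(t).
\]
If a product of at most three elements $\widehat f(h)$ equals $\ep(\kappa)$, then $N\kappa\in\Z$. Applying \eqref{fine} to distinct indices with these labels shows that $\ep(\kappa)$ is also a product of the corresponding $\widehat h$. Thus $\Phi$ preserves product-one sequences of length at most three. It follows that $\Phi(y^{-1})=\Phi(y)^{-1}$ and that Proposition \ref{2.2}.4 applies (compare \cite{GO} for a similar conclusion from an isomorphism of monoids). Hence $G^\flat=\Phi(G^*)$ is a subgroup of $\widehat G$ with
\[
G^\flat\cong G^*,\qquad G^\flat\cap\T=Z,\qquad G^\flat\T=\widehat G .
\]

\smallskip\noindent
STEP 5. \ $Z_0\subset G^\flat$.

Here we need the residues themselves and not only their limits. By Step 4, $\widehat f(z)$ and $f(z)H$ have order $q_0$. For $i\in\Omega_z$, let $\delta_i=n(s_i^*-s_i)=o(n)$. Taking $q_0$-th powers of $x_i$ and $x_i^*$ shows that $q_0\delta_i\in\Z$. If some $\delta_i$ vanishes, then $x_i=\Phi(x_i^*)\in G^\flat$, and so $Z_0=\la x_i\ra Z\subset G^\flat$.

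Assume that none vanishes. Then there is $I\subset\Omega_z$ with $|I|\ge|\Omega_z|/2-q_0$ on which $\delta_i$ has constant sign, and which is a disjoint union of $q_0$-sets $W$. Let $T_W\mid F$ be the block corresponding to $W$, and let $j_W=ns_W^*\in[1,n-1]$.

Suppose first that these blocks lie outside $S_0$. By Lemma \ref{3.3}.1, we can split off the atoms $T_W\bdot a^{[n-j_W]}$ when we complete the complement of $S_0$, at the cost of boundedly many more factors $a^{[n]}$. This gives a factorization of $(F,c)$ of position $\emptyset$. Replacing $T_W\bdot a^{[n-j_W]}$ by the atom $T_W\bdot b^{[j_W]}$ raises the residue by exactly $j_W-1$. If the blocks lie in $S_0$, the same holds with $a$ and $b$ interchanged.

After all replacements, the residue has risen by $ns_I^*-|I|/q_0$, and the position is $I$. Lemma \ref{5.2}.3, applied to both factorizations, yields
\[
|I|/q_0\le|\delta_I|\le2qm .
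\]
This is false when $m'$ is large in terms of $k$ and $m$.

\smallskip\noindent
STEP 6. \ $G^\flat\cong G$.

The groups $G$ and $G^\flat$ are the kernels of homomorphisms $\psi,\psi^\flat\colon\widehat G\to\T$ that send $\ep(t)$ to $\ep(nt)$. By Step 5, $\psi^\flat/\psi$ is trivial on $Z_0\T$, which has index $k_0$. So its values are $k_0$-th roots of unity.

As $Z\subset Z_0^{k_0}$, there is $z_1\in Z_0$ with $z_1^{k_0}=g^{-1}$. The central element $\xi=z_1\ep(1/(nk_0))$ satisfies $\xi^{k_0}=1$ and $\psi(\xi)=\ep(1/k_0)$. Hence there is a homomorphism $\beta\colon\widehat G\to\la\xi\ra$ with $\psi\circ\beta=\psi^\flat/\psi$, and $\beta(\xi)=1$. Then $\alpha(y)=y\beta(y)$ is an automorphism of $\widehat G$ with $\psi\circ\alpha=\psi^\flat$. So $\alpha(G^\flat)=G$ and $G^*\cong G$, contrary to our assumption.
\end{proof}

\section{On the Characterization Problem}\label{6}

We call a finite group $G$ \emph{characterizable} if every finite group $G^*$ with $\mathcal L(G^*)=\mathcal L(G)$ is isomorphic to $G$.

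\begin{theorem}\label{6.1}
For every $k\in\N$, all but finitely many groups with a central cyclic subgroup of index at most $k$ are characterizable.
\end{theorem}

\begin{proof}
Let $G\in\mathcal Z_k$ be large and $\mathcal L(G^*)=\mathcal L(G)$. Let $x\in G$ have order $e=\mathsf e(G)\ge|G|/k$. Then
\[
\mathsf L\bigl((x\bdot x^{-1})^{[et]}\bigr)=\{2t+i(e-2)\colon i\in[0,t]\}\in\mathcal L(G^*)\quad\text{for all }t\in\N,
\]
and $\rho_3(G^*)=\rho_3(G)\le e+C$ by Theorem \ref{3.1}. Theorem \ref{4.1} shows that $G^*\in\mathcal Z_{k'}$ for some $k'\ge k$ depending only on $k$. Now apply Theorem \ref{5.1} with $k'$.
\end{proof}

\begin{corollary}\label{6.2}
Let $H$ be a finite group.
\begin{enumerate}
\item The group $H\times C_n$ is characterizable for all large $n$. For such $n$ and any finite group $H^*$, the equality $\mathcal L(H\times C_n)=\mathcal L(H^*\times C_n)$ implies $H\cong H^*$.
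\item Among the isomorphism types of groups of order at most $x$ that are isoclinic to $H$, the proportion of characterizable ones tends to $1$ as $x\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. We have $H\times C_n\in\mathcal Z_{|H|}$, and direct factors of finite groups can be cancelled.

2. The groups $H\times C_n$ provide $\lfloor x/|H|\rfloor$ of the groups in question. So it suffices to show that only $o(x)$ groups of order at most $x$ whose center has a given index $j$ fail to be characterizable.

Such a group has the form $G_1\times A\times C_n$, where all prime divisors of $|G_1|$ are at most $j$, the center of $G_1$ has index $j$, and $A$ is abelian of powerful order. For fixed $G_1$ and $A$, the number of exceptional $n$ is finite by 1, and at most $x/(|G_1||A|)$. By dominated convergence, it remains to see that $\sum1/|A|$ and $\sum1/|G_1|$ converge. The first sum is an Euler product with factors $1+O(p^{-2})$. For the second, it is enough to show that there are only $m^{o(1)}$ groups $G_1$ of order $m$.

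There are $O(1)$ choices for the central quotient $Q$ and $m^{o(1)}$ choices for the center $Z$. The Sylow subgroups of $Z$ have $O(\sqrt{\log m})$ homocyclic components in all. After an automorphism of $Z$, the $j^2$ values of a defining cocycle involve only the first $j^2$ cyclic factors of each component. Since $|H^2(Q,C_s)|\le j^{j^2}$ for all $s$, this leaves $\exp(O(\sqrt{\log m}))$ extensions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GG} W. Gao and A. Geroldinger, \emph{On products of $k$ atoms}, Monatsh. Math. \textbf{156} (2009), 141--157.

\bibitem{GGOZ} A. Geroldinger, D.J. Grynkiewicz, J.S. Oh, and Q. Zhong, \emph{On product-one sequences over dihedral groups}, J. Algebra Appl. \textbf{21} (2022); arXiv:1910.12484.

\bibitem{GGY} A. Geroldinger, D.J. Grynkiewicz, and P. Yuan, \emph{On products of $k$ atoms II}, arXiv:1503.06164.

\bibitem{GHK} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations}, Chapman \& Hall/CRC, 2006.

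\bibitem{GO} A. Geroldinger and J.S. Oh, \emph{On the isomorphism problem for monoids of product-one sequences}, arXiv:2304.01459.

\bibitem{GS} A. Geroldinger and W.A. Schmid, \emph{A characterization of class groups via sets of lengths}, J. Korean Math. Soc. \textbf{56} (2019), 869--915.

\bibitem{LZ} S.K. Lando and A.K. Zvonkin, \emph{Graphs on Surfaces and Their Applications}, with an appendix by D. Zagier, Springer, 2004.

\bibitem{LS} R.C. Lyndon and P.E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Oh} J.S. Oh, \emph{On the algebraic and arithmetic structure of the monoid of product-one sequences II}, Period. Math. Hungar. \textbf{78} (2019), 203--230.

\bibitem{OY} J.S. Oh and D. Yazdonov, \emph{On algebraic and arithmetic properties of monoids of product-$K$ sequences}, arXiv:2607.03020.

\bibitem{Ro} D.J.S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

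\bibitem{SC} S. Savchev and F. Chen, \emph{Long zero-free sequences in finite cyclic groups}, Discrete Math. \textbf{307} (2007), 2671--2679.

\bibitem{Sc} W.R. Scott, \emph{Half-homomorphisms of groups}, Proc. Amer. Math. Soc. \textbf{8} (1957), 1141--1144.

\bibitem{Zh} Q. Zhong, \emph{On the Characterization Problem for Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}

\end{document}
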